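\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\setlist{itemsep=0pt, topsep=2pt}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ep}{\epsilon}
\newcommand{\nd}{\bar d}

\begin{document}

\title{Monochromatic cycle partitions of graphs with large degree sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every $2$-edge-colored complete graph can be partitioned into a red cycle and a blue cycle. For large $n$, DeBiasio and Nelsen extended this to $n$-vertex graphs with minimum degree $(3/4+o(1))n$, and Letzter to minimum degree $3n/4$. Bar\'at and S\'ark\"ozy conjectured that it is enough for every two nonadjacent vertices to have degree sum greater than $3n/2$.

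We settle their conjecture for large $n$. For even $n$ it is true, already for degree sum $3n/2$. For odd $n$ it is false, and the exact threshold is $\lfloor 5(n-1)/3\rfloor+1$. Both results follow from a characterization of the graphs with degree sums at least $3n/2$ in which every coloring has such a partition. This characterization contains Letzter's theorem. We also disprove a degree sequence conjecture of Arras.
\end{abstract}

\section{Introduction}

A $2$-coloring of a graph assigns red or blue to each edge. As is customary in this subject, cycles are allowed to have order $0$, $1$, or $2$. A \emph{Lehel partition} of a $2$-colored graph $G$ consists of a red cycle and a blue cycle whose vertex sets partition $V(G)$.

Gerencs\'er and Gy\'arf\'as \cite{GG} noticed that every $2$-colored $K_n$ splits into a red path and a blue path, and Lehel conjectured the same for cycles. This was proved for large $n$ by \L uczak, R\"odl, and Szemer\'edi \cite{LRS} and by Allen \cite{Al}, and for all $n$ by Bessy and Thomass\'e \cite{BT}. Balogh, Bar\'at, Gerbner, Gy\'arf\'as, and S\'ark\"ozy \cite{BBGGS} conjectured that minimum degree greater than $3n/4$ can take the place of completeness. With minimum degree $(3/4+o(1))n$ they covered all but $o(n)$ vertices. The two error terms were then removed one at a time.

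\begin{theorem}[DeBiasio, Nelsen \cite{DN}]\label{DNthm}
For $\gamma>0$ and sufficiently large $n$, every $2$-colored graph $G$ on $n$ vertices with $\delta(G)\geq(3/4+\gamma)n$ has a Lehel partition.
\end{theorem}

\begin{theorem}[Letzter \cite{Let}]\label{Lthm}
For sufficiently large $n$, every $2$-colored graph $G$ on $n$ vertices with $\delta(G)\geq 3n/4$ has a Lehel partition.
\end{theorem}

The bound in Theorem \ref{Lthm} is sharp, so a stronger theorem has to use a different kind of hypothesis. Let $\sigma_2(G)$ be the smallest degree sum of two nonadjacent vertices, with $\sigma_2(K_n)=\infty$. The following analogs of the theorems of Ore and P\'osa have been proposed.

\begin{conjecture}[Bar\'at, S\'ark\"ozy \cite{BS}]\label{BSconj}
Every $2$-colored graph $G$ on $n$ vertices with $\sigma_2(G)>3n/2$ has a Lehel partition.
\end{conjecture}

\begin{conjecture}[Arras \cite{Ar}]\label{Aconj}
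For sufficiently large $n$, every $2$-colored graph whose degrees $d_1\leq\dots\leq d_n$ satisfy $d_i>i+n/2$ for all $1\leq i<n/4$ has a Lehel partition.
\end{conjecture}

It was shown in \cite{BS} and \cite{Ar} that if these bounds are raised by $\gamma n$, then a red cycle and a disjoint blue cycle cover all but $\gamma n$ vertices. For results with more cycles or more colors, see \cite{ABLSS,DP,KLLP}.

In this paper we determine exactly what happens when $\sigma_2(G)\geq 3n/2$. For a graph $G$ of odd order $n$, consider the following property.
\begin{itemize}
\item[(T)] For every vertex $w$ and every set $S$ of $(n-1)/2$ other vertices, $w$ forms a triangle with two vertices of $S$.
\end{itemize}

\begin{theorem}\label{main}
There exists $n_0$ such that the following holds for every graph $G$ on $n\geq n_0$ vertices with $\sigma_2(G)\geq 3n/2$. Every $2$-coloring of $G$ has a Lehel partition if and only if $n$ is even or $G$ has property \textup{(T)}.
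\end{theorem}

If $\delta(G)\geq 3n/4$, then $w$ has more than $n/4$ neighbors in $S$, while independent sets have at most $n/4$ vertices, so (T) holds. Thus Theorem \ref{main} contains Theorems \ref{DNthm} and \ref{Lthm}. It also gives the exact degree sum threshold.

\begin{corollary}\label{cor}
Let $G$ be a $2$-colored graph on $n\geq n_0$ vertices. If $n$ is even and $\sigma_2(G)\geq 3n/2$, or if $n$ is odd and $\sigma_2(G)>5(n-1)/3$, then $G$ has a Lehel partition. These bounds are best possible for every $n\geq n_0$.
\end{corollary}

So Conjecture \ref{BSconj} is true for large even $n$ and false for large odd $n$. In Section \ref{sec:sharp} we also show that Conjecture \ref{Aconj} fails for all large $n$.

\subsection{Notation}

We write $V=V(G)$, and $G_1$ and $G_2$ for the red and blue subgraphs. The number of non-neighbors of $v$ other than $v$ is $\nd(v)$. For sets $X$ and $Y$, which may overlap, $e(X,Y)$ counts the adjacent ordered pairs in $X\times Y$. A \emph{cherry} is a path with two edges. A \emph{path system} $F$ is a family of disjoint paths, each with at least one edge, and $d_F(X)=\sum_{v\in X}\deg_F(v)$. We often identify a cycle with its vertex set. Constants in a hierarchy $\alpha\ll\beta$ are chosen from right to left.

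\section{Sharpness examples}\label{sec:sharp}

Like several of Letzter's examples \cite{Let}, ours are built around a special vertex.

\begin{proposition}\label{evenex}
For every even $n\geq 8$, there is a $2$-colored graph $G$ on $n$ vertices with $\sigma_2(G)=3n/2-1$ and no Lehel partition.
\end{proposition}

\begin{proof}
Take a vertex $v$ and nonempty sets $X,Y,Z$ with $|X|+|Y|=n/2-1$ and $|Z|=n/2$. Make each set an arbitrarily colored clique. Join $X$ to $Z$ in red and $Y$ to $Z$ in blue. Join $v$ to $X$ in blue, to $Y$ in red, and to $Z$ by one edge of each color. Then $\sigma_2(G)=3n/2-1$. The red edge from $v$ to $Z$ is a bridge of $G_1$, so a red cycle through $v$ misses $X$ and all but at most one vertex of $Z$. No blue cycle avoiding $v$ meets both $X$ and $Z$. The case in which $v$ lies on the blue cycle is symmetric.
\end{proof}

\begin{observation}\label{forced}
Let $V$ be partitioned into $A$, $B$, and $\{w\}$, where $|A|>|B|\geq3$. Color the edges between $A$ and $B$ and at most one edge at $w$ red, and all other edges blue. In any Lehel partition, the blue cycle consists of $w$ and exactly $|A|-|B|$ vertices of $A$.
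\end{observation}

\begin{proof}
The blue cycle misses $A$ or $B$, so the red cycle has at least three vertices. It therefore avoids $w$ and uses equally many vertices from $A$ and $B$.
\end{proof}

\begin{proposition}\label{oddex}
Let $n\geq 9$ be odd. Every graph on $n$ vertices without property \textup{(T)} has a $2$-coloring with no Lehel partition. The largest value of $\sigma_2$ among these graphs is $\lfloor5(n-1)/3\rfloor$.
\end{proposition}

\begin{proof}
Suppose $w$ and $S$ violate (T). Let $A=S\cup\{a\}$ for some further vertex $a$, and apply Observation \ref{forced} with $wa$ red if it is an edge. As $|A|-|B|=2$, the blue cycle would be a triangle at $w$ inside $S\cup\{w\}$.

The set $I=N(w)\cap S$ is independent; let $i=|I|$. Considering pairs inside $I$ and pairs between $w$ and $S\setminus I$, we get $2n-2-\sigma_2(G)\geq\max\{2i-2,(n+1)/2-i\}\geq (n-1)/3$. If these are the only nonadjacent pairs and $i=\lceil n/6\rceil$, then $2n-2-\sigma_2(G)=\lceil(n-1)/3\rceil$.
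\end{proof}

\begin{proposition}
Conjecture \ref{Aconj} fails for every sufficiently large $n$.
\end{proposition}

\begin{proof}
For odd $n$, the last graph above has $d_1\geq 2n/3-1$ and $d_2\geq5n/6-1$. For $n=2k+4$, let $|A|=k+3$ and $|B|=k$, and let the vertices of $B$ be adjacent to all other vertices. Give $w$ four neighbors $u_1,\dots,u_4$ in $A$, and let the rest of $A$ be a clique. Join each $u_j$ to eight vertices of this clique, using 32 different vertices. Then $d_1=n/2+2$, $d_2=\dots=d_5=n/2+7$, and $d_6\geq n-6$. No $4$-cycle in $A\cup\{w\}$ contains $w$, so Observation \ref{forced} gives the required coloring.
\end{proof}

\section{Outline of the proof of Theorem \ref{main}}

We build on the robust subgraphs and absorbing paths of DeBiasio and Nelsen \cite{DN} and on \L uczak's method \cite{Lu} of finding long paths through matchings in a reduced graph. We also use Letzter's idea \cite{Let} that two components of the same color behave as one if two disjoint paths join them; see also the bridges of \cite{ABLSS}. We do not use Theorem \ref{Lthm}.

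If a red and a blue robust subgraph together expand, and one of them is far from bipartite, then these tools give a Lehel partition. We show that otherwise $G$ has one of four structures. In each of them, the main task is to cover a few exceptional vertices while balancing a bipartite graph exactly. The degree sum condition is well suited to this task: a nearly empty pair of sets which is $t$ vertices too large to be empty contains a matching with far more than $t$ edges. The most delicate case concerns vertices of degree close to $n/2$, which cannot occur in Theorem \ref{Lthm}. Property (T) is used only when the blue cycle has to be a triangle.

Section \ref{sec:prelim} fixes our language, and Section \ref{sec:conabs} contains the embedding lemmas. The four structures are found in Section \ref{sec:structure} and treated in Section \ref{sec:proof}.

\section{Preliminary material}\label{sec:prelim}

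\begin{lemma}\label{classic}
Let $H$ be a graph on $N\geq3$ vertices.
\begin{enumerate}
\item \textup{(Chv\'atal, Erd\H os \cite{CE})} If $H$ is $2$-connected and has no independent set of size $3$, then $H$ is Hamiltonian.
\item \textup{(Faudree, Schelp \cite{FS}; see also \cite{LWY})} If $\sigma_2(H)\geq N+1$, then every vertex lies on cycles of all orders from $5$ to $N$.
\end{enumerate}
\end{lemma}

We also need a variant of a theorem of Moon and Moser \cite{MM}.

\begin{lemma}\label{moon}
Let $\Gamma$ be a bipartite graph with classes $A$ and $B$. Let $F$ be a path system with ends in $A\cup B$, inner vertices outside $A\cup B$, and no edge between $A$ and $B$. Suppose $F$ misses at least two vertices of each class and $2|A|-d_F(A)=2|B|-d_F(B)$. Let $f$ be the number of paths with an end in $B$. If
\[|B\setminus N_\Gamma(x)|+|A\setminus N_\Gamma(y)|<|B|-f\]
for all nonadjacent $x\in A$ and $y\in B$, then $\Gamma\cup F$ has a Hamiltonian cycle containing $F$.
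\end{lemma}

\begin{proof}
This is clear if $\Gamma$ is complete bipartite. So an edge-maximal counterexample has nonadjacent $x\in A$, $y\in B$ and a Hamiltonian path from $x$ to $y$ containing $F$. All but at most $f$ vertices $b\in N_\Gamma(x)$ are entered by an edge $ab$ of $\Gamma$. Each such $a$ is nonadjacent to $y$, since otherwise we could replace $ab$ by $xb$ and $ay$. Hence $|A\setminus N_\Gamma(y)|\geq|N_\Gamma(x)|-f$, a contradiction.
\end{proof}

\subsection{Asymptotic conventions}

From now on, $G$ stands for a sequence of $2$-colored graphs on $n\to\infty$ vertices which satisfy $\sigma_2(G)\geq3n/2$ and have property (T) when $n$ is odd. We must show that some member of the sequence has a Lehel partition, so we pass to subsequences without comment. In particular, each set $X$ that we consider has a density $\mu(X)=\lim|X|/n$, and each normalized quantity is either $o(1)$ or $\Omega(1)$. A bound that holds for all vertices in a set is meant uniformly.

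We call $X$ \emph{large} if $\mu(X)>0$ and \emph{small} otherwise. We write $X\approx Y$ if $X\triangle Y$ is small. A pair $(X,Y)$ of large sets is \emph{sparse} if $e(X,Y)=o(n^2)$, \emph{dense} otherwise, and \emph{full} if $e(X,Y)=|X||Y|-o(n^2)$. A set $X$ is sparse, dense, or full if $(X,X)$ is. These words refer to $G$ unless they have a prefix, as in red-full or $H$-sparse.

To \emph{clean} finitely many large sets means to choose $\xi\to0$ with $\xi n\to\infty$, and a set $E$ of at most $\xi n$ \emph{exceptional} vertices, with two properties. First, $\xi n$ bounds the $o(n)$ errors in the sizes of the sets. Second, whenever a pair $(X,Y)$ of them is sparse (full) in $G$, $G_1$, or $G_2$, each vertex of $X\setminus E$ has at most $\xi n$ neighbors (non-neighbors) in $Y$ in that graph. This is possible if $\xi\to0$ slowly enough, and we may require $E$ to contain any given small set. Vertices outside $E$ are \emph{typical}, and $X_0=X\setminus E$.

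After cleaning, \emph{many} means at least $\sqrt\xi n$, and \emph{few} means fewer than that. A set or subgraph is \emph{short} if it has $O(\xi n)$ vertices. So while we build short subgraphs, a vertex with many neighbors in a set always has unused typical neighbors there.

\subsection{Definitions and observations}

Put $h=\lfloor n/2\rfloor-2$. The degree sum condition says that
\begin{equation}\label{ore}
\nd(u)+\nd(v)\leq h\quad\text{for all distinct nonadjacent }u,v.
\end{equation}
Hence $\nd(v)\leq h-1$ for every $v$, so $\delta(G)>n/2$. Independent sets have at most $n/4$ vertices. Two disjoint nonempty sets with no edge between them have at most $h$ vertices in total.

\begin{observation}\label{hole}
\begin{enumerate}
\item If $(X,Y)$ is sparse, then $\mu(X)+\mu(Y)\leq1/2$. When equality holds, we call $(X,Y)$ a \emph{hole}.
\item If $(X,Y)$ is a hole and $v$ has $o(n)$ neighbors in $Y$, then $v$ has $o(n)$ non-neighbors outside $Y$. In particular, $(X,V\setminus Y)$ is full.
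\item If $\mu(U)=1/2$ and some vertex $v$ has $o(n)$ neighbors in $U$, then $v$ has $o(n)$ non-neighbors outside $U$, and $(U,V)$ is full.
\end{enumerate}
\end{observation}

\begin{proof}
If $(X,Y)$ is sparse, almost every $y\in Y$ has $\nd(y)\geq|X|-o(n)$. By \eqref{ore}, a vertex $v$ with $o(n)$ neighbors in $Y$ then has $\nd(v)\leq n/2-|X|+o(n)$. This gives (i) and (ii). For (iii), apply \eqref{ore} to $v$ and its non-neighbors.
\end{proof}

\begin{observation}\label{matching}
Let $X$ and $Y$ be disjoint large sets such that every vertex of each has $o(n)$ neighbors in the other. If $t=|X|+|Y|-h\geq1$, then $G[X,Y]$ has a matching of size $100t$.
\end{observation}

\begin{proof}
By \eqref{ore}, nonadjacent $x\in X$ and $y\in Y$ satisfy $\deg(x,Y)+\deg(y,X)\geq t$. Summing over these pairs gives $e(X,Y)=\Omega(tn)$. As $G[X,Y]$ has maximum degree $o(n)$, it is a union of $o(n)$ matchings.
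\end{proof}

\begin{definition}[Patch]
Given disjoint sets $A$ and $B$, a \emph{patch} is a short blue cycle $C$ together with a short, possibly empty, red path system $F$ which avoids $C$ and has its ends in $A\cup B$. Its \emph{weight} is
\[|C\cap A|-|C\cap B|+\tfrac12\big(d_F(A)-d_F(B)\big).\]
\end{definition}

\begin{observation}\label{smalls}
Let $s\in\{0,1,2\}$, $|A|=(n-1+s)/2$, and $z\notin A\cup B$. Then $A\cup\{z\}$ contains a patch of weight $s$ which covers $z$ and uses at most three vertices of $A$. For $s=2$, either it is a blue triangle, or $|C\cap A|=1$ and $F$ is an edge or a cherry with center $z$.
\end{observation}

\begin{proof}
For $s=0$ take $C=\{z\}$. Otherwise $z$ has at least $|A|-h+1=s+2$ neighbors in $A$. If two are red, let $F$ be the resulting cherry and let $C$ consist of $s-1$ further vertices. Suppose at most one is red. For $s=1$, take a blue edge at $z$. For $s=2$, if $A$ spans a red edge, take it together with a disjoint blue edge at $z$. If not, apply (T) to a subset of $A$ containing no red neighbor of $z$.
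\end{proof}

The first notion below is that of \cite{DN} with a single parameter. The second is a form of the robust expansion of K\"uhn, Osthus, and Treglown \cite{KOT}.

\begin{definition}[Robust, expanding]
Let $H$ be a graph on $N$ vertices, where $\eta n\leq N\leq n$. We say that $H$ is
\begin{itemize}
\item \emph{$\eta$-robust} if $e(P,Q)\geq\eta|P||Q|$ for every partition $\{P,Q\}$ of $V(H)$;
\item \emph{$\eta$-expanding} if this holds for all $P,Q\subseteq V(H)$ with $|P|+|Q|\geq(1-\eta)N$;
\item \emph{$\eta$-biexpanding} if $H$ is bipartite with classes $A$ and $B$, and this holds for all $P\subseteq A$ and $Q\subseteq B$ with $|P|+|Q|\geq(1-\eta)N/2$;
\item \emph{$\eta$-near-bipartite} if deleting at most $\eta n^2$ edges makes $H$ bipartite.
\end{itemize}
In the first three terms, omitting $\eta$ means that they hold for some fixed $\eta>0$; for biexpanding we then also require $\mu(A)=\mu(B)$. Near-bipartite means $o(1)$-near-bipartite.
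\end{definition}

\begin{observation}[cf.\ {\cite[Observations 4.7 and 4.9]{DN}}]\label{stable}
For large $n$, an $\eta$-robust graph stays $\eta^4/100$-robust if we delete at most $\eta^4n/100$ vertices, or if we add vertices which each have $\eta n$ neighbors in it.
\end{observation}

\begin{proof}
Every vertex has at least $\eta^2n/2$ old neighbors. This handles cuts in which one side has at most $\eta^2n/4$ old vertices. Any other cut retains at least $\eta^4n^2/100$ old edges.
\end{proof}

Deleting a small set also preserves expansion and biexpansion. An expanding graph is clearly robust and not near-bipartite. A biexpanding graph is robust too. Indeed, its minimum degree is $\Omega(n)$, and if a cut $\{X,Y\}$ has two large sides, then whichever of $(X\cap A,Y\cap B)$ and $(Y\cap A,X\cap B)$ has more vertices consists of two large sets and is dense.

Now let $\delta(H)=\Omega(n)$. If $H$ is not expanding, then there is an $H$-sparse pair $(P,Q)$ of large sets with $\mu(P)+\mu(Q)\geq\mu(V(H))$. If $H$ is bipartite with $\mu(A)=\mu(B)$ and is not biexpanding, then there is such a pair with $P\subseteq A$, $Q\subseteq B$, and $\mu(P)+\mu(Q)\geq\mu(A)$. We call these pairs \emph{obstructions}.

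\begin{observation}\label{expand}
\begin{enumerate}
\item Let $H\subseteq G$ have $n-o(n)$ vertices and minimum degree $\Omega(n)$, and contain all but $o(n^2)$ of the edges meeting a set $Z$. If $\mu(Z)>1/2$, then $H$ is expanding. If $\mu(Z)=1/2$ and $H$ is not expanding, then some pair $(V\setminus Z,Q)$ is $H$-sparse, where $Q\approx V\setminus Z$ or $Q$ forms a hole with a subset of $Z$.
\item Let $X,X',Y,Y'$ be disjoint large sets with $\mu(X)=\mu(X')$ and $\mu(Y)=\mu(Y')$, and let $(X,X')$ and $(Y,Y')$ be $H$-full. Up to small sets, the only possible obstructions in $H[X\cup Y,X'\cup Y']$ are $(X,Y')$ and $(Y,X')$.
\end{enumerate}
\end{observation}

\begin{proof}
(i) Let $\mu(Z)\geq1/2$ and let $(P,Q)$ be an obstruction. If $P\cap Z$ and $Q\cap Z$ are small, then $\mu(Z)=1/2$ and $P\approx Q\approx V\setminus Z$. If $P\cap Z$ is large, say, then $\mu(P\cap Z)+\mu(Q)\leq1/2$ by Observation \ref{hole}, and $\mu(P\setminus Z)\leq1/2$. Both must be equalities.

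(ii) One of $P\cap X$, $Q\cap X'$ is small, and so is one of $P\cap Y$, $Q\cap Y'$. The other two sets must be as large as possible.
\end{proof}

\section{Connecting and Absorbing}\label{sec:conabs}

We use the following consequences of two lemmas of DeBiasio and Nelsen.

\begin{lemma}[Connecting Lemma {\cite[Lemma 5.4]{DN}}]\label{connect}
For every $\eta>0$ there are $\beta>0$ and $\ell$ such that, for large $n$, any two vertices of an $\eta$-robust graph are joined by $\beta n$ internally disjoint paths of length at most $\ell$.
\end{lemma}

\begin{lemma}[Absorbing Lemma {\cite[Lemma 5.6]{DN}}]\label{absorb}
For every $\eta>0$ there are arbitrarily small $\rho>0$ such that the following holds for large $n$. Every $\eta$-robust graph $H$ on $N$ vertices has a path $P^*$ of length at most $\rho N$ and a vertex partition $\{X,Y\}$ with $|X|,|Y|\geq\eta N/4$, with this property: if $W\subseteq V(H)\setminus V(P^*)$, $|W|\leq\rho^3N$, and $|W\cap X|=|W\cap Y|$, then some path on $V(P^*)\cup W$ has the same ends as $P^*$. If $H$ is not $\eta$-near-bipartite, the last condition on $W$ can be dropped. If $H$ is bipartite, then $X$ and $Y$ are its classes.
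\end{lemma}

\subsection{Paths}

\begin{lemma}\label{length}
Let $H$ be robust, and let $L\to\infty$ with $L=o(n)$. Any two vertices $u,v$ of $H$ are joined by a path of length $L$ or $L+1$, and by one of length $L$ if $H$ has $\Omega(n^3)$ triangles.
\end{lemma}

\begin{proof}
Take $\ell$ from Lemma \ref{connect}. Reserve a copy of $K_{\ell+1,\ell+1}$ and, in the second case, a disjoint triangle. Starting at $u$, use Lemma \ref{connect} to pass through one edge of each. Continue greedily up to length $L-\ell$, and then connect to $v$. Correct the length inside the reserved subgraphs.
\end{proof}

\begin{lemma}\label{paths}
For every $\eta>0$, the following holds for large $n$. Let $H_1,\dots,H_k$, where $k\leq4$, be $\eta$-robust graphs with union $H$, and let $x_i,y_i\in V(H_i)$ be $2k$ distinct vertices. Suppose that
\begin{enumerate}
\item $H$ is $\eta$-expanding and $H_1$ is not $\eta$-near-bipartite, or
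\item $k=1$, $H$ is $\eta$-biexpanding with classes of equal size, and $x_1,y_1$ lie in different classes.
\end{enumerate}
Then $V(H)$ can be partitioned into paths $P_i\subseteq H_i$ with ends $x_i$ and $y_i$.
\end{lemma}

\begin{proof}
(i) Let $1/n\ll\ep\ll\tau\ll\rho\ll\eta$. If $U$ is the union of some of the sets $V(H_i)$ and $U'$ is the union of the others, then no edge joins $U\setminus U'$ to $U'\setminus U$. By expansion, $|U\cap U'|\geq\eta^2n$. So we may assume that each $H_i$ with $i\geq2$ shares $\eta^2n/4$ vertices with some $H_{j(i)}$, where $j(i)<i$.

By Observation \ref{stable} and Lemma \ref{absorb}, we find disjoint absorbing paths $P_i^*\subseteq H_i$ avoiding the given ends, with partitions $\{X_i,Y_i\}$. For $i\geq2$, after possibly swapping $X_i$ and $Y_i$, reserve disjoint sets of unused vertices $S_i\subseteq X_i$ and $T_i\subseteq Y_i\cap V(H_{j(i)})$ with $|S_i|=10^{k+1-i}\lceil\tau n\rceil$ and $|T_i|=2|S_i|$. Put each remaining vertex into a reservoir $R$ with probability $\tau$. By Lemma \ref{connect} and Chernoff's inequality, we may assume that $|R|\leq2\tau n$ and that any two vertices of any $H_i$ are joined in $H_i$ by $\Omega(n)$ internally disjoint paths of bounded length through $R$.

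The graph $H'$ induced by the vertices not yet mentioned is $\eta/2$-expanding. Label each edge by some $H_i$ containing it, and apply the multicolor regularity lemma \cite{KS} with parameter $\ep$, obtaining $r\geq1/\ep$ clusters. Join two clusters if they form an $\ep$-regular pair of density at least $\sqrt\ep$ in some label. Such pairs contain all but $O(\sqrt\ep n^2)$ edges of $H'$. Every set $\mathcal P$ of clusters has at least $|\mathcal P|-\ep^{1/5}r$ neighbors, since otherwise $\mathcal P$ and its non-neighbors contradict expansion. By Hall's theorem, an injection $\phi$ maps all but $\ep^{1/5}r$ clusters to neighbors. Halve each cluster, and pair the first half of $U$ with the second half of $\phi(U)$. Each of these dense regular pairs has an almost spanning path. Thus boundedly many disjoint paths, each inside one $H_i$, cover all but $\tau n$ vertices of $H'$. Using $R$, join those in $H_i$ and $P_i^*$ into one path from $x_i$ to $y_i$.

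Now for $i=k,\dots,2$, let $W_i$ be the set of uncovered vertices of $H_i$ outside $T_i$ and outside all $S_j\cup T_j$ with $j<i$. Then $|W_i\setminus S_i|\leq3\tau n+\sum_{j>i}|T_j|\leq|S_i|$, so $0\leq|W_i\cap X_i|-|W_i\cap Y_i|\leq|T_i|$. Hence $P_i^*$ absorbs $W_i$ together with a suitable part of $T_i$. The vertices left at the end lie in $H_1$, and $P_1^*$ absorbs them.

(ii) The same argument applies without the sets $S_i$ and $T_i$. We choose the clusters inside the two classes and apply Hall's theorem between the classes. A path from $x_1$ to $y_1$ leaves equally many vertices in each class, so the leftover can be absorbed.
\end{proof}

\subsection{Cycles}

Here we assume that a cleaning has been fixed. A \emph{piece} is a monochromatic robust subgraph of $G-E$. Given two disjoint pieces of color $i$, a \emph{link vertex} has many neighbors of color $i$ in both. A \emph{link edge} is an edge $uv$ of color $i$ such that $u$ has many neighbors of color $i$ in one piece and $v$ in the other. Disjoint links extend to disjoint paths between the pieces.

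\begin{lemma}\label{pieces}
Suppose that in each color we have one piece or two disjoint pieces, that their union spans $V\setminus E$ and is expanding, and that some piece is not near-bipartite. Let $F$ be a short system of monochromatic paths with ends in pieces of their own color. For each color with two pieces, suppose that exactly two paths join them. Suppose that every vertex of $E$ outside $F$ has many neighbors in some piece, in the color of that piece. Then $G$ has a Lehel partition. The same holds if there is no blue piece and a short blue cycle takes the place of the blue paths.
\end{lemma}

\begin{proof}
Cover the remaining exceptional vertices by cherries with both ends in one piece. By Lemma \ref{connect}, join the paths of each color into one path, or into two paths between its two pieces. (If a piece has no path, start with one of its edges.) Delete the inner vertices, and the blue cycle if one is given, and apply Lemma \ref{paths}(i).
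\end{proof}

A \emph{frame} of color $i$ is a pair $(A,B)$ of disjoint sets such that $G_i[A_0,B_0]$ is biexpanding and every exceptional vertex of either set has many neighbors of color $i$ in the other.

\begin{lemma}\label{frames}
Let $(A,B)$ be a frame and $D$ a short set. Let $F$ be a short path system in the color of the frame which avoids $D$ and has its ends in $A\cup B$. If
\begin{equation}\label{balance}
2|A\setminus D|-d_F(A)=2|B\setminus D|-d_F(B),
\end{equation}
then there is a cycle of that color on $(A\cup B\cup V(F))\setminus D$. The same holds for the union of two disjoint frames of one color, if each satisfies \eqref{balance} and some path of $F$ has an end in each.
\end{lemma}

\begin{proof}
Adding edges between the two sides of a frame preserves \eqref{balance}. Using such edges, make every exceptional vertex of a frame outside $D$ an inner vertex. Then join the paths by Lemma \ref{connect} until each frame contains exactly two ends. With two frames, \eqref{balance} shows that each contains an even number of ends, so we can finish with two paths between them. Add one more edge where needed, so that the two ends in each frame lie on opposite sides. After deleting $D$ and the inner vertices, the sides have equal size, and Lemma \ref{paths}(ii) applies.
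\end{proof}

In particular, if $(A,B)$ is a red frame, then a patch of weight $|A|-|B|$ which covers $V\setminus(A\cup B)$ gives a Lehel partition.

\section{Robust component structure}\label{sec:structure}

\begin{lemma}[Main structural lemma]\label{structure}
Either $G$ has a Lehel partition or, after possibly swapping the colors, one of the following holds. All named parts are large.
\begin{enumerate}
\item $V$ has a partition into sparse sets $Z_1,\dots,Z_4$, where $(Z_i,Z_j)$ is red-full for $ij\in\{12,23,34\}$ and blue-full for $ij\in\{13,14,24\}$.
\item $V$ has a partition $\{X,Y,Z\}$, where $(X,Y)$ is a hole, $(X,Z)$ is red-full, and $(Y,Z)$ is blue-full.
\item $V$ has a partition $\{X,X',Y,Y'\}$, where $(X,Y)$ is a hole, $(X,X')$ and $(Y,Y')$ are red-full, $(X,Y')$ and $(Y,X')$ are blue-full, and $(X',Y')$ is blue-sparse. Moreover, $(X',Y')$ is sparse or $\mu(X)=\mu(X')$.
\item $G_1$ has an expanding or biexpanding subgraph on $n-o(n)$ vertices.
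\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta\to0$ so slowly that Observation \ref{stable} holds for $\eta$ and Lemma \ref{paths} holds for $\eta^4/100$. For each color $i$, start with $\{V\}$ and keep splitting a part into sets $P,Q$ with $e_{G_i}(P,Q)<\eta|P||Q|$ for as long as possible. In the end, $o(n^2)$ edges of color $i$ join different parts, and every part with at least $\eta n$ vertices is $\eta$-robust in $G_i$. Let $R_i$ be a largest part.

\medskip\noindent
\textbf{Case 1} ($\mu(R_1),\mu(R_2)>1/2$). Let $Z=R_1\cap R_2$, $X=R_1\setminus R_2$, $Y=R_2\setminus R_1$, and $Z'=V\setminus(R_1\cup R_2)$. Then $Z$ is large, and there are $o(n^2)$ edges between $X$ and $Y$ and between $Z$ and $Z'$. If $\mu(Z)\leq1/2$, then $X$ and $Y$ are large. By Observation \ref{hole}, (iii) holds if $Z'$ is large and (ii) holds if it is small.

So let $\mu(Z)>1/2$. Then $Z'$ is small, and for some fixed $c>0$, every vertex has $cn$ neighbors of one color in $Z$. Let $H_i$ be the subgraph of $G_i$ induced by $R_i$ and all vertices with $cn$ neighbors of color $i$ in $Z$. These graphs are $\eta^4/100$-robust. Their union spans $V$ and is expanding by Observation \ref{expand}(i). Unless both are near-bipartite, Lemma \ref{paths}, applied to disjoint edges $x_iy_i$ of $H_i$, gives a Lehel partition.

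So we may partition $R_1=A_1\cup A_2$ with $o(n^2)$ red edges inside each $A_i$, and $R_2=B_1\cup B_2$ likewise in blue. Each $Z_{ij}=A_i\cap B_j$ has density at most $1/4$, so both sets $A_i\cap Z$ are large. Suppose $A_i\cap X$ is large, and choose $j$ with $Z_{ij}$ large. The pairs $(A_i\cap X,\,Y\cup(A_i\cap Z))$ and $(Z_{ij},\,Z_{ij}\cup(A_i\cap X))$ are sparse, so \eqref{ore} gives $\mu(Y)+\mu(A_i)<1/2$. If instead $A_i\cap X$ is small, then $\mu(A_i)\leq1/2$. Since $\mu(Y)+\mu(A_1)+\mu(A_2)=1$, the set $X$ is small. By symmetry, so is $Y$.

Thus all four sets $Z_{ij}$ have density $1/4$, and every two of them form a full pair. The pairs $(Z_{1j},Z_{2j})$ are red-full and the pairs $(Z_{i1},Z_{i2})$ are blue-full. If the two remaining pairs are dense in a common color, then Observation \ref{expand}(ii) gives (iv) after cleaning. Otherwise one is red-full and the other is blue-full, which is (i).

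\medskip
We may now assume $\mu(R_2)\leq1/2$. Merge the two smallest blue parts repeatedly until at most three sets remain. Each has density at most $1/2$.

\medskip\noindent
\textbf{Case 2} (one of these sets, $A$, has density $1/2$). Let $B=V\setminus A$, so that $(A,B)$ is blue-sparse. By Observation \ref{hole}(iii), either every vertex has $\Omega(n)$ neighbors across this cut or $(A,B)$ is full. In both cases $G_1[A_0,B_0]$ has minimum degree $\Omega(n)$ after cleaning. So (iv) holds unless there is a hole $(X,Y)$ with $X\subseteq A$ and $Y\subseteq B$. Put $Y'=A\setminus X$ and $X'=B\setminus Y$, and clean again. Then $\mu(X)=\mu(X')$ and $\mu(Y)=\mu(Y')$. The pairs $(X,X')$ and $(Y,Y')$ are red-full, and $(X,Y')$ and $(Y,X')$ are full. If these last two pairs are both red-dense, Observation \ref{expand}(ii) gives (iv). If both are red-sparse, (iii) holds.

So suppose $(X,Y')$ is red-dense and $(Y,X')$ is blue-full. Then $G_1[V\setminus E]$ and $G_2[B_0]$ are pieces. As $Y$ is full, one of them has $\Omega(n^3)$ triangles. Suppose their union is not expanding, and take $Q$ from Observation \ref{expand}(i) with $Z=B$. As $(A,Q)$ is red-sparse, $Q\cap B$ is small. By Observation \ref{expand}(ii), the only possible holes between $A$ and $B$ are $(X,Y)$ and $(Y',X')$. So $Q$ contains almost all of $X$ or of $Y'$, and $(A,Q)$ is red-dense, a contradiction. Finally, every vertex has $\Omega(n)$ neighbors in $B$ by Observation \ref{hole}(iii). So Lemma \ref{pieces} applies.

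\medskip\noindent
\textbf{Case 3} (we have sets $V_1,V_2,V_3$ of density less than $1/2$). After cleaning, the graph $H$ of red edges between different sets has minimum degree $\Omega(n)$. If it is not expanding, take an obstruction $(P,Q)$ with $\mu(Q)\geq1/2$, and write $P_i=P\cap V_i$ and $Q_i=Q\cap V_i$. Choose $i\neq j$ with $P_i$ and $Q_j$ large. Applying \eqref{ore} between $P_i$ and $Q_j$ gives
\[\mu(Q\setminus V_i)+\mu(P\setminus V_j)\leq1/2.\]
Hence $\mu(Q_i)+\mu(P_j)\geq1/2$. So both sets are large, $(Q_i,P_j)$ is a hole, and $\mu(P)+\mu(Q)=1$. By the same argument, $(P_i,Q_j)$ is a hole. As $\mu(V_i\cup V_j)<1$, one of $P_i\cap Q_i$ and $P_j\cap Q_j$ is large. By Observation \ref{hole}(ii), the two holes then coincide; say $P_i\approx Q_i\approx X$ and $P_j\approx Q_j\approx Y$.

Let $Z=V\setminus(X\cup Y)$. The pairs $(X,Z\setminus V_i)$ and $(Y,Z\setminus V_j)$ are red-full. So an obstruction in $G_1[X\cup Y,Z]$ would lie, up to a small set, inside $V_i$ or inside $V_j$. These sets are too small to contain one, and (iv) holds after cleaning.
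\end{proof}

\section{From robust components to cycles}\label{sec:proof}

We treat the four outcomes of Lemma \ref{structure} in turn. In the first three, we begin by cleaning the named parts.

\subsection{Four sparse parts}

\begin{lemma}\label{fourparts}
If Lemma \ref{structure}(i) holds, then $G$ has a Lehel partition.
\end{lemma}

\begin{proof}
Each $(Z_i,Z_i)$ is a hole. Call $Z_1\cup Z_3$ and $Z_2\cup Z_4$ the red classes, and $Z_1\cup Z_2$ and $Z_3\cup Z_4$ the blue classes. A monochromatic path with typical ends is \emph{special} if it has even length and ends in different classes of its color, or odd length and ends in the same class.

We claim that for odd $n$ there is a special path of length $2$ or $3$. If there is no special cherry, then every vertex has few red neighbors in some red class and few blue neighbors in some blue class. Assign it to the part $Z_i$ in which these classes meet. By Observation \ref{hole}(ii), in each color it has many neighbors in the class not containing $Z_i$. Since $4\lfloor n/4\rfloor<n$, two adjacent vertices are assigned to the same part. Their edge extends to a special path of length $3$.

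Take one special path if $n$ is odd. Cover each remaining exceptional vertex by a monochromatic cherry with both ends in one part. Divide the vertices which are not inner vertices of these paths between a red frame and a blue frame, with sides given by the classes. Each end goes to the frame of its color, and the red frame receives proportions $1/3,2/3,2/3,1/3$ of $Z_1,\dots,Z_4$. Both graphs are biexpanding, as the only missing pair in each has total density $1/6<1/4$.

For each frame, consider half the difference between the two sides of \eqref{balance}, with $D=\emptyset$. These two integers are $O(\xi n)$, and their sum is even because we used a special path exactly when $n$ is odd. Moving a vertex between the frames changes them by $(\pm1,\pm1)$, with any signs we wish. So we can make both zero and apply Lemma \ref{frames} in each color.
\end{proof}

\subsection{Three parts}

\begin{lemma}\label{threeparts}
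If Lemma \ref{structure}(ii) holds, then $G$ has a Lehel partition.
\end{lemma}

\begin{proof}
The graphs $H_1=G_1[X_0\cup Z_0]$ and $H_2=G_2[Y_0\cup Z_0]$ are pieces. As $Z$ is dense, one of them has $\Omega(n^3)$ triangles. A vertex is \emph{attached} in color $i$ if it has many neighbors of color $i$ in $H_i$. Let $Z^*$, $X^*$, $Y^*$, and $W$ be the sets of vertices attached in both colors, only red, only blue, and neither. The vertices of $W\subseteq E$ have $o(n)$ neighbors in $Z$. So they are blue to almost all of $X$ and red to almost all of $Y$.

We first cover $W$. Let $M$ be a maximum matching between $X^*$ and $Y^*$. Then $|X^*|+|Y^*|-|M|\leq h$: this is clear if $|M|=\Omega(n)$, and otherwise follows from K\"onig's theorem and \eqref{ore}. Let $U$ consist of $Z^*$, the end in $Y^*$ of each red edge of $M$, and the end in $X^*$ of each blue edge of $M$. Any edge from $W$ to $U$, continued along $M$ if necessary, gives a monochromatic path to a vertex attached in its color. Also $|W|+|U|\geq n-h\geq h+4$. One of the following holds.
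\begin{itemize}
\item[(a)] There are two disjoint edges of the same color between $W$ and $U$.
\item[(b)] $|W|\leq2$, and the vertices of $W$ are the centers of disjoint monochromatic cherries with ends in $U$, no two of the same color.
\end{itemize}
Indeed, if $|W|\geq3$, K\"onig's theorem gives three disjoint edges. If $|W|\leq2$, then $W$ has a common non-neighbor, so by \eqref{ore} each vertex of $W$ has at least four neighbors in $U$. This gives (a) or (b). In case (a), join the two edges by a path of their color through all of $W$, alternating with $X_0$ or $Y_0$. In both cases we get a short system $F$ of monochromatic paths which covers $W$ and whose ends are attached in the right colors.

If $H_1\cup H_2$ is expanding, we extend $F$ into the pieces and apply Lemma \ref{pieces}. Otherwise, as $(X\cup Y,Z)$ is full, Observation \ref{expand}(i) shows that $X$ is red-sparse and $Y$ is blue-sparse. Then $G_2[X_0]$ and $G_1[Y_0]$ are also pieces. The union of $H_1$, $G_1[Y_0]$, and $H_2$ contains almost all edges meeting $Y\cup Z$, and every vertex has $\Omega(n)$ neighbors in this set. So two short disjoint red paths between the red pieces finish the proof, by Lemma \ref{pieces}. The same is true in blue, so assume there are no such paths. Then (a) fails. In each color there is at most one link vertex, and none if that color has a cherry in (b). So the set $L$ of link vertices satisfies $|L|+|W|\leq2$.

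Consider the two conditions ``many red neighbors in $X$'' and ``many blue neighbors in $Y$.'' Call a vertex \emph{good} if it is off $F$ and satisfies at least one, or is on $F$ and satisfies both. Let $S$ be the set of the other vertices. It contains $X_0\cup Y_0\cup W$, misses $Z_0$, and meets every edge of $F$.

Let $v\in S\setminus(L\cup W)$. If $v$ is attached in red, it has few red neighbors in $Y$. If it is attached in blue, it has few blue neighbors in $X$. As $v$ is not good, it follows that $v$ has $o(n)$ neighbors in $X$ or in $Y$. If $v$ is off $F$ and has $o(n)$ neighbors in $Y$, then it is blue to almost all of $X$, and hence attached in red. The symmetric statement holds for $X$. So every edge between vertices of these two kinds is a link. As $F$ has at most ten vertices, Observation \ref{matching} gives $|S\setminus(L\cup W)|\leq h$. Therefore $|S|\leq n/2$.

Extend the paths of $F$ by an edge at each end, and add cherries, so that all exceptional vertices are inner vertices and all paths of color $i$ end in $H_i$. At good vertices use only neighbors in $X_0\cup Y_0$. Every edge of $F$ still meets $S$, so
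\[2|V\setminus S|-d_F(V\setminus S)\geq2|S|-d_F(S).\]
The difference is even and $O(\xi n)$. Add disjoint edges inside $Z_0$, of any colors, until it is zero. Now discard all inner vertices, and split the rest of $Z_0$ into $Z_1$ and $Z_2$ so that $Z_i$ receives the ends of color $i$ and the red frame $(X_0,Z_1)$ satisfies \eqref{balance}. This is possible because the number of red ends is even. Then the blue frame $(Y_0,Z_2)$ satisfies \eqref{balance} too, and Lemma \ref{frames} applies in both colors.
\end{proof}

\subsection{Four parts forming an alternating square}

\begin{lemma}\label{square}
If Lemma \ref{structure}(iii) holds, then $G$ has a Lehel partition.
\end{lemma}

\begin{proof}
Put $A=X\cup Y'$ and $B=Y\cup X'$. The blue pieces are $G_2[A_0]$ and $G_2[B_0]$. If $(X',Y')$ is sparse, then it is a hole, and the red pieces are $G_1[X_0\cup X_0']$ and $G_1[Y_0\cup Y_0']$. Otherwise there is one red piece, $G_1[V\setminus E]$. A side of a hole is full, so one of the two pieces containing it has $\Omega(n^3)$ triangles. Call a color with two pieces \emph{linked} if it has two link vertices or ten disjoint link edges.

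\begin{claim}\label{unlinked}
If blue is not linked and $\mu(A)=\mu(B)$, then $G$ has a Lehel partition.
\end{claim}

We first deduce the lemma. If there is one red piece, then $\mu(A)=\mu(B)$. So we may assume blue is linked, and Lemma \ref{pieces} applies to the three pieces.

Suppose there are two red pieces. A vertex which is not a link has few red neighbors in one red piece and few blue neighbors in one blue piece. It thus has $o(n)$ neighbors in one side of a hole; assign it to the other side. By Observation \ref{hole}(ii), every edge between vertices assigned to the two sides of a hole is a link. As $n-3>2h$, Observation \ref{matching} shows that there are four link vertices or ten disjoint link edges of one color. So some color is linked. If both are, we can choose two links of each color, all disjoint, and apply Lemma \ref{pieces} to all four pieces. Otherwise, by symmetry, only red is linked, and by Claim \ref{unlinked} we may assume $\mu(A)>1/2$. Then every vertex has $\Omega(n)$ neighbors in $A$. By Observation \ref{expand}(i), Lemma \ref{pieces} applies to the red pieces and $G_2[A_0]$.

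\medskip\noindent
\emph{Proof of Claim \ref{unlinked}.} Let $W$ be the set of blue link vertices, so $|W|\leq1$. We remove $W$ from the parts and reassign the other exceptional vertices. Such a vertex is \emph{flexible} if it has many red neighbors in both parts of one of $A$ and $B$; we put it into the other of these sets, but into no part. Consider a nonflexible vertex with few blue neighbors in $B$. If it has few red neighbors in $Y$, put it into $X$. Otherwise it has few red neighbors in $X'$, and we put it into $Y'$. Treat vertices with few blue neighbors in $A$ symmetrically.

By Observation \ref{hole}(ii), $(X,X')$ and $(Y,Y')$ are red frames. Moreover, a vertex placed in a side of a hole is adjacent to almost all of its own set $A$ or $B$. As it is not flexible, it has many blue neighbors there. So blue edges across a hole are links.

Let $t=|X|+|Y|-h$ and $t'=|X'|+|Y'|-h$, and let $\ell$ be the number of flexible vertices. Then $t+t'+\ell=n-|W|-2h$ is at least $3$, and at least $4$ if $n$ is odd. If $t\geq1$, fix a red matching of size $90t$ between $X$ and $Y$, using Observation \ref{matching}. If $t'\geq1$, fix one of size $90t'$ between $X'$ and $Y'$; it exists whether this pair is a hole or red-dense.

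By symmetry, assume $s=|A|-|B|\geq0$. For a patch $(C,F)$, put
\[\Delta=|(X\cup Y)\setminus C|-|(X'\cup Y')\setminus C|-\tfrac12\big(d_F(X\cup Y)-d_F(X'\cup Y')\big).\]
Both frames satisfy \eqref{balance} with $D=C$ if the weight is $s$, $\Delta=0$, and each flexible vertex is in $C$ or inner in $F$. We first find a patch of weight $s$ which covers $W$, has no flexible ends, uses $\lambda$ flexible vertices, and has $\Delta=t-t'+c$, where
\begin{equation}\label{cost}
|c|+\lambda\leq t+t'+\ell-1.
\end{equation}

If $s+|W|$ is even or equal to $1$, let $C$ consist of $W$ and $s$ typical vertices alternating between $X$ and $Y'$. Then $|c|\leq1$. If $s+|W|$ is odd and $s\geq3$, choose an edge $xx'$ in $X_0$, inside the blue neighborhood of $W$ if the cycle for $s-1$ leaves $W$ through $X$. If $xx'$ is red, take it as $F$ together with a cycle for $s-1$. If it is blue, build that cycle with $xx'$ in place of one vertex of $X$. Then $|c|\leq2$.

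It remains to consider $s=2$ and $|W|=1$. Here $n$ is odd, and we use Observation \ref{smalls}. Each vertex of $C\cap A$ contributes at most $1$ to $|c|+\lambda$. Extend each flexible end of $F$ by an edge into $B_0$; this changes $\Delta$ by $\pm1/2$, with the sign of our choice. We can thus make the two ends contribute at most $2$ in total, so $|c|+\lambda\leq3$. This proves \eqref{cost}. All but at most three vertices of the patch can be chosen outside the fixed matchings.

With $\ell'=\ell-\lambda$, inequality \eqref{cost} shows that the integer $\Delta$ satisfies
\[-(2t'+\ell'-1)\leq\Delta\leq2t+\ell'-1.\]
We now add only edges between $A$ and $B$, which do not affect the weight. Each of the $\ell'$ remaining flexible vertices can be covered by a cherry which changes $\Delta$ by $-1$, $0$, or $1$ as we wish; in the case $0$, it joins the two frames. An edge of the first matching changes $\Delta$ by $-1$, an edge of the second changes it by $1$, and both join the frames. If $|\Delta|<\ell'$, we use cherries alone, at least one of which joins the frames. If $\Delta\geq\max\{\ell',1\}$, then $t\geq1$, and we also use $\max\{1,\Delta-\ell'\}\leq2t$ edges of the first matching. The case $-\Delta\geq\max\{\ell',1\}$ is symmetric. If $\Delta=\ell'=0$, then $t,t'\geq1$, and we use one edge of each matching. In all cases we reach $\Delta=0$ with the frames joined, and Lemma \ref{frames} applies.
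\end{proof}

\subsection{A nearly spanning red expander}\label{sec:expander}

\begin{lemma}\label{redexpander}
If Lemma \ref{structure}(iv) holds, then $G$ has a Lehel partition.
\end{lemma}

The proof occupies this subsection and the next. Call a vertex \emph{extreme} if it has $o(n)$ red neighbors. Two extreme vertices are \emph{joined} if there are $\Omega(n)$ internally disjoint blue paths of length $2$ or $3$ between them. By Observation \ref{hole}(iii), if two vertices have $o(n)$ common neighbors, then $V$ is full. So if two extreme vertices are not joined, their blue neighborhoods are almost complementary sets of density $1/2$ which form a red-full pair. In that case we take this pair as our biexpanding subgraph.

If every two extreme vertices are joined and the given subgraph is expanding, let $E$ be the set of vertices outside it. Those with few red neighbors in it lie on a short blue cycle, and Lemma \ref{pieces} applies. So assume that we have a red biexpanding subgraph, and call its classes $A$ and $B$ the \emph{sides}.

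Let $U$ be a side. The vertices of degree less than $3n/4$ form a clique, and all others have $n/4-o(n)$ neighbors in $U$. So after deleting a small set, $G[U]$ has minimum degree $\Omega(n)$. Call $U$ a \emph{blue side} if it is red-sparse; then the same holds for $G_2[U]$. If $G_2[U]$ is robust, we call it a \emph{station}. If not, $U$ splits into the two sides of a hole. These are blue-full, and we regard them as two stations. If a blue side has $o(n^3)$ triangles, then it meets the above clique in a small set, and almost all neighborhoods in $U$ are sparse. By Observation \ref{hole}, it then consists of two sparse \emph{halves} of density $1/4$.

An \emph{$A$-anchor} is an extreme vertex with $o(n)$ neighbors in $B$. Fix three $A$-anchors, or as many as exist, and likewise three $B$-anchors; from now on, only these are called anchors. Now clean, putting the deleted small sets into $E$. We also ensure that each $A$-anchor is blue to all of $A_0$ and has no neighbor in $B_0$, and symmetrically for $B$-anchors. Reassign the exceptional vertices so that $(A,B)$ is a red frame and $W=V\setminus(A\cup B)$ consists of the vertices with few red neighbors in both sides. It suffices to find a patch of weight $s=|A|-|B|$ which covers $W$. A vertex of $W$ is \emph{two-sided} if it has $\Omega(n)$ neighbors in each side.

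\medskip\noindent
\textbf{Case 1} ($W$ has two two-sided vertices $w_1,w_2$). Two vertices \emph{share} a station if both have $\Omega(n)$ blue neighbors in it. We look for a cyclic order of $W$ in which consecutive vertices are joined, and each blue side has its own consecutive pair sharing a station in that side. When $|W|=2$, the pair counts twice. Such an order gives a short blue cycle through $W$ with a segment in a station of each blue side. We can lengthen these segments by Lemma \ref{length}, and we can add red edges to $F$ inside a red-dense side. So the weight can be moved in both directions. It can be made exactly $s$, unless both sides consist of two halves, when parity needs a further argument.

Suppose some two extreme vertices are not joined. Then $V$ is full, and there are an $A$-anchor $p$ and a $B$-anchor $q$. For $0<c<1/10$, let $J_c$ be the graph on $W$ whose edges are the pairs with $cn$ common blue neighbors. It has no independent set of size $3$. Suppose no fixed $c$ makes it $2$-connected. Then, after deleting at most one vertex, $W$ splits into two nonempty sets such that vertices from different sets have $o(n)$ common neighbors. All remaining neighborhoods are then close to one set or its complement. As $p$ or $q$ remains, they are close to $A$ or $B$. But $w_1$ or $w_2$ also remains, a contradiction. So some $J_c$ is Hamiltonian by Lemma \ref{classic}(i). The pairs formed by $p$ and $q$ with their successors serve the sides $A$ and $B$.

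Now suppose all pairs are joined, and $w_1,w_2$ share a station in each blue side. If $|W|=2$ or at most one side is blue, we make $w_1,w_2$ consecutive. Otherwise any third vertex $w_3$ shares a station with $w_1$. This is clear if each side has one station; if not, then $V$ is not full, so $w_1$ and $w_3$ have $\Omega(n)$ common neighbors. We make $w_2,w_1,w_3$ consecutive. If both sides consist of two halves, then by Observation \ref{hole}(ii), $w_1$ has $\Omega(n)$ neighbors in both halves of some side. This lets us choose the parity of the segment there.

So suppose $w_1,w_2$ share no station in the blue side $A$. Then $A$ has two stations $A'$ and $A''$, and each of $w_1,w_2$ is blue to almost all of a different station and almost all of $B$. Any third vertex of $W$ has $\Omega(n)$ neighbors in $A$, by Observation \ref{hole}(iii). It then shares a station in $A$ with $w_1$ or $w_2$, and we are done. So let $W=\{w_1,w_2\}$. A cycle $w_1bw_2b'$ with $b,b'\in B_0$ has weight $-2$. Every smaller weight can be reached by replacing $b$ with a blue path in $B$ or by adding red edges in $B$. So assume $s\geq-1$; then $t=|A|-h\geq s/2+1>0$.

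If $A$ contains a blue link between $A'$ and $A''$, we route the cycle from $w_1$ through these stations to $w_2$ and back through $B$, and adjust the weight as before. Suppose there is no such link. Let $r$ vertices of $A$ have many red neighbors in $A$. Each other vertex of $A$ has $o(n)$ neighbors in one station and is blue to almost all of the other. If $r<t$, Observation \ref{matching} gives $2(t-r)$ disjoint edges between these two kinds of vertices, and they must be red. Together with red cherries at the $r$ vertices, this gives a red path system in $A$ with $2t\geq s+2$ edges. We add $s+2$ of them to the cycle $w_1bw_2b'$.

\medskip\noindent
\textbf{Case 2} ($W=\emptyset$, or $W=\{w\}$ with $w$ two-sided). Assume $s\geq0$ and put $r=s+|W|$. If $A$ is red-dense, take $C=W$ and a red matching. So let $A$ be a blue side. Every large subset of $A_0$ is blue-dense to $A_0$, so $A\cup W$ contains short blue cycles through $W$ of every even order. We may thus assume that $r$ is odd and $r\geq3$. If $A$ spans a red edge, we use it with a cycle of order $r-1$. So suppose $G[A]$ is blue.

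Now $n$ is odd and $|A\cup W|=(n+r)/2$. If $r=3$, use (T) or Observation \ref{smalls}. So let $r\geq5$. By \eqref{ore}, Lemma \ref{classic}(ii) applies to every induced subgraph on at least $h+3=(n+1)/2$ vertices. This finishes the proof if $W=\emptyset$, or if $w$ has at most two red neighbors in $A$, which we delete.

Otherwise let $F=awa'$ be a red cherry. We need a cycle of order $r-2$ in $A\setminus\{a,a'\}$. For $r\geq7$, Lemma \ref{classic}(ii) provides one. For $r=5$, if $w$ has a non-neighbor $v\in A$, apply (T) to $v$ and $(A\cup\{w\})\setminus\{v,a,a'\}$. If it has none, then $w$ is blue to almost all of $A$, and we use a blue $5$-cycle through $w$ instead.

\subsection{Vertices of degree close to $n/2$}

In the remaining case of Lemma \ref{redexpander}, $W$ consists of at most one two-sided vertex $w_0$, a set $P^*$ of vertices with $o(n)$ neighbors in $B$, and a set $Q^*$ of vertices with $o(n)$ neighbors in $A$, where $P^*\cup Q^*\neq\emptyset$. The vertices of $P^*$ are blue to almost all of $A$, and $P^*$ contains $\min\{3,|P^*|\}$ anchors. If $P^*\neq\emptyset$, then $B$ is full. The symmetric statements hold for $Q^*$.

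\paragraph{Private neighbors.}
For each side $U$, choose a maximal set $E_U\subseteq E$ with $|N(E_U)\cap U_0|\leq9|E_U|$, and put $U_1=U_0\setminus N(E_U)$. By maximality and Hall's theorem, the vertices of $E\setminus E_U$ have disjoint sets of nine neighbors in $U_1$. The set $E_1=V\setminus(A_1\cup B_1)$ is short, and its typical vertices have $\Omega(n)$ neighbors in both sides. So for each $v\in E_1$ and each side $U$, either $v$ has no neighbor in $U_1$, or we can give $v$ five \emph{private} neighbors of one color in $U_1$, disjointly for different $v$. We choose red if $v$ has many red neighbors in $U$, and otherwise blue if it has many blue neighbors there. Accordingly, $v$ gets exactly one of the \emph{labels} none, red, and blue for $U$. Vertices without a red label lie in $W$. Free choices of vertices below always avoid private neighbors.

If $U$ is red-dense, we can add disjoint red edges of $U_1$ to a patch. If $U$ is a blue side and $C$ has an edge from $U_1$ to a vertex which is blue to almost all of $U$, we can insert any short number of further vertices of $U_1$ there. If $U$ is blue-full and $C$ is empty, we can let $C$ be a short cycle of any order in $U_1$. We call these operations \emph{padding}.

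\paragraph{Finding a cut vertex.}
Suppose $Q^*=\emptyset$ and $B$ is red-dense. A blue cycle alternating between $W$ and $A_1$ can then be padded in both sides, and we are done. So we may assume that $Q^*\neq\emptyset$ or $B$ is blue-full, and similarly that $P^*\neq\emptyset$ or $A$ is blue-full.

Let $S_A$ and $S_B$ be the sets of vertices labeled blue for $A$ and for $B$. Then $P^*\subseteq S_A$, $Q^*\subseteq S_B$, and $w_0\in S_A\cap S_B$. Suppose $G_2[E_1]$ has two disjoint paths from $S_A$ to $S_B$. Take them minimal; if $w_0$ exists, we may assume that it is one of them. Join their first vertices by a blue path through $A_1$ and all of $P^*$. For this, a first vertex outside $P^*$ is continued through a private neighbor to an anchor; if $P^*=\emptyset$, we use that $A$ is blue-full. Do the same in $B$. The resulting cycle covers $W$ and can be padded in both sides, so again we are done.

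By Menger's theorem, we may therefore assume that some $z\in E_1$ lies on every such path. We redefine $A$ and $B$ and partition $V\setminus\{z\}$ as follows.
\begin{itemize}
\item $P\subseteq P^*$ consists of the vertices labeled blue for $A$ and none for $B$. The set $Q\subseteq Q^*$ is defined symmetrically. Every anchor other than $z$ lies in $P\cup Q$.
\item $A$ consists of $A_1$, the vertices labeled red only for $B$, and the vertices with two red labels which have a blue neighbor in $P$.
\item $B$ consists of $B_1$ and all other vertices; the latter are labeled red for $A$.
\end{itemize}
By \eqref{ore} and the choice of $z$, all pairs between $P$ and $Q$ are red edges. Also, a vertex of $B$ with a blue neighbor in $P$ has no neighbor in $B_1$, and a vertex of $A$ with a blue neighbor in $Q$ has no neighbor in $A_1$. These properties are symmetric in the two sides.

Put $\hat A=A\cup P$ and $\hat B=B\cup Q$. From now on, weights refer to $(\hat A,\hat B)$, and we may assume $s=|\hat A|-|\hat B|\geq0$. Let
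\[k=|\hat B|,\qquad m=\lfloor(s-1)/2\rfloor,\qquad M=\lfloor s/2\rfloor,\]
so that $h=k+m-1$ and $m+M=s-1$. Let $\zeta=1$ if $z$ has no neighbor in $A_1$, and $\zeta=0$ otherwise. Apply \eqref{ore} to $p\in P$ and a vertex of $B_1$, and to $q\in Q$ and a vertex of $A_1$. Writing $N_1$ for red neighborhoods, we get
\begin{equation}\label{PQ}
|B\setminus N_1(p)|+|A\setminus N(p)|\leq h-|P|,\qquad |A\setminus N_1(q)|\leq h-|Q|-\zeta.
\end{equation}

\paragraph{Completing a patch.}
A patch \emph{removes} the vertices of $C$ and the inner vertices of $F$. We only consider patches which remove $z$, remove nothing from $\hat B$, and use at most three private neighbors of vertices other than $z$. Let $\pi$ be the number of removed vertices in $P$, and $f$ the number of paths with an end in $\hat B$. Let $\omega$ be the number of removed vertices in $A\setminus A_1$, plus the number of paths which have an end in $\hat A$ but do not have both ends in $A_1$. None of our paths is a single edge between $\hat A$ and $\hat B$.

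\begin{claim}\label{complete}
Such a patch of weight $s$ gives a Lehel partition, provided that
\[\textup{(a)}\ \ \pi=|P|\text{ or }\pi\geq m+f,\qquad\text{and}\qquad\textup{(b)}\ \ Q=\emptyset\text{ or }\pi+\omega\leq M+1+\zeta.\]
\end{claim}

\begin{proof}
Let $\Gamma$ be the bipartite graph between $\hat A$ and $\hat B$ formed by the red edges and all pairs between $A$ and $B$. Delete the removed vertices, and contract each path with both ends in $A_1$ to one vertex of $A_1$. If this decreases $|A_1|$ by $g$, then the definition of weight gives $s=\pi+g+\omega-f$. By \eqref{PQ}, the sum in Lemma \ref{moon} is at most $h-\pi$ for pairs between $P$ and $B$, and at most $h-\zeta-g$ for pairs between $A$ and $Q$. By (a) and (b), it is less than $k-f$ whenever such a pair exists.

Take the cycle given by Lemma \ref{moon}, and add its edges at $P\cup Q$ to $F$. They are red and do not change the weight. Extend $F$ through private red neighbors until all of $E_1\setminus C$ is inner. Now apply Lemma \ref{frames} to the frame $(A_1,B_1)$ with $D=C$.
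\end{proof}

If $s\leq2$, then $m\leq0$, and the patch from Observation \ref{smalls}, applied to $\hat A$, satisfies (a) and (b). So let $s\geq3$. Padding in $A$ does not change $\pi$, $\omega$, or $f$. Hence a patch of weight at most $s$ is enough if it can be padded, and each patch below either has weight $s$ or can be padded. If $P=\emptyset$, then $z\in P^*$ or $A$ is full. Any $j\geq1$ vertices of $P$, in any order, lie on a blue path alternating with $A_1$, of weight $2j-1$. They also lie on an \emph{alternating cycle} of weight $2j$. Put $j_0=\min\{|P|,m\}$.

Suppose $z$ is labeled red for $A$, or $\zeta=1$ and $z$ has two red neighbors in $A$. Let $F$ be a red cherry with center $z$ and ends in $A$, and let $C$ be an alternating cycle through $j_0$ vertices of $P$. The weight is $2j_0+1\leq s$, and $\omega\leq1$.

Suppose $z$ is labeled blue for $A$. If $P\neq\emptyset$, take an alternating path through $j_0$ vertices of $P$ whose ends are anchors, and close it through $z$ and two private neighbors. The weight is again $2j_0+1$. If $P=\emptyset$, then a blue edge from $z$ to $A_1$ can be padded, or $A$ is blue-full and we use a $4$-cycle through $z$ and two private neighbors.

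\paragraph{The last case.}
We are left with the case in which $\zeta=1$ and $z$ has at most one red neighbor in $A$. Call it $u_0$, and let $\kappa\in\{0,1\}$ indicate whether it exists. Now $A$ is full, $z$ is adjacent to all of $P$ by \eqref{ore}, and (b) allows $\pi+\omega\leq M+2$. Let $U=N(z)\cap A\subseteq E_1$. By \eqref{ore}, $z$ and any $a\in A_1$ have at least $|\hat A|+1-h=M+3$ common neighbors in $\hat A$. So
\begin{equation}\label{Ubound}
|N(a)\cap U|\geq M+3-|P|\quad\text{for all }a\in A_1.
\end{equation}
For $p\in P$, let $b(p)$ be the number of common blue neighbors of $p$ and $z$ in $A$. Let $r(p)$ be the number of red neighbors of $p$ in $(A\cup\hat B)\setminus\{u_0\}$. From \eqref{PQ} and \eqref{Ubound},
\begin{equation}\label{br}
|N_1(p)\cap\hat B|\geq|P|+1-m,\qquad b(p)+r(p)\geq4+M-m-\kappa.
\end{equation}

Suppose $|P|\geq m+2$. Then two edges $zp$ and $zp'$ have the same color. If they are red, take $F=pzp'$ and an alternating cycle through $m$ other vertices of $P$. If they are blue, close them with an alternating path through $\max\{m,2\}$ vertices of $P$. So assume $|P|\leq m+1$.

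Suppose there is a red path $u_0zpx$ or $xpzp'y$ with $p,p'\in P$ and $x,y\in A\cup\hat B$. In the first case, if $|P|=m+1$, we may choose $x\in\hat B$ by \eqref{br}. Take this path as $F$, with an alternating cycle through the rest of $P$. The weight is at most $2m+1$, and $\pi=|P|$ and $\omega\leq1$. So assume that there is no such path.

Call $p\in P$ \emph{near} if $zp$ is blue, or if $b(p)\geq2$ and $|P|\leq m$. Otherwise call it \emph{far}. Suppose two vertices are near. Take an alternating path between them through all of $P$, and join each end to $z$, directly if that edge is blue and otherwise through a common blue neighbor. The weight is at most $2m+1$, and $\pi+\omega\leq m+2$. So assume there is at most one near vertex, and call it $p$.

By \eqref{br}, a far vertex $p^*$ has $r(p^*)\geq2$. As the red paths above do not exist, there is at most one far vertex, and if there is one, then:
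\begin{itemize}
\item $\kappa=0$. So $|P|=m+1$ or $r(p^*)\geq3+M-m$. We can therefore fix two red neighbors $x,y$ of $p^*$, both in $\hat B$ if possible and otherwise both in $A$.
\item If $p$ exists and $zp$ is red, then $r(p)=0$. Hence $Q=\emptyset$, $m\geq3$, and $b(p)\geq4$.
\end{itemize}
Take a maximal family of disjoint red cherries with centers in $U$ and ends in $A_1$, where the ends avoid $x$, $y$, and all private neighbors. Let $K$ be the set of centers.

\medskip\noindent
\textbf{Case A} ($|K|\geq M+1$). Let $C=\{z\}$ if $p$ does not exist, $C=zp$ if this edge is blue, and otherwise $C=zupv$ with $u,v\in U\setminus\{x,y\}$. Let $F=xp^*y$ if $p^*$ exists. Then $\pi=|P|$ and the weight is at most $s$. Let $i=1$ if $C=zupv$, let $j=1$ if $x,y\in A$, and let $i$ and $j$ be zero otherwise.

Each unused cherry can raise the weight by $1$ or $2$, and it raises $\omega$ by $1$. If $x,y\in K$, extending $F$ at one or both ends has the same effect. So in effect at least $M+1-2i-j$ cherries are available. This many suffice to reach weight $s$, and $M-j$ suffice if $C=zp$. Thus $\omega\leq M+1$, and $\omega\leq M$ if $C=zp$. Condition (b) follows, because $|P|=2$ implies $C=zp$ or $Q=\emptyset$.

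\medskip\noindent
\textbf{Case B} ($|K|\leq M$). By maximality, all vertices $a\in A_1$ outside a short set have no red neighbor in $U\setminus K$. By \eqref{Ubound}, each such $a$ has at least $3-|P|-\kappa$ common blue neighbors with $z$ in $U$. This number is at least $1$, and at least $2$ if $p$ does not exist. Below, $a$ and $a'$ are such vertices, chosen blue to all of $P$, and $u,v\in U$. All the patches have $\pi=|P|$.

Suppose $p$ exists and $zp$ is blue. Take $C=zpav$ if $P=\{p\}$, and $C=zpap^*a'v$ if $|P|=2$ and $m\geq2$. If $|P|=2$ and $m=1$, then $x,y\in\hat B$, and we take $C=zpav$ and $F=xp^*y$.

Suppose $p$ exists and $zp$ is red. If $P=\{p\}$, take $C=zupv$ when $s=3$ and $C=zupav$ when $s\geq4$. If $|P|=2$, then $s\geq7$, and we take $C=zupap^*a'v$.

Suppose $P=\emptyset$, or $P=\{p^*\}$ and $x,y\in\hat B$. In the second case let $F=xp^*y$, which has weight $0$. If $A$ is red-dense, take $C=\{z\}$. Otherwise take $C=zuav$ when $s=3$ and $C=zuaa'v$ when $s\geq4$.

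Finally, suppose $P=\{p^*\}$ and $x,y\in A$. If $s\geq5$, take $C=zuap^*a'v$. If $s=3$, take $F=xp^*y$ and $C=zu$, which is possible as $|U|\geq3$ and $\kappa=0$. If $s=4$, then by \eqref{br}, $p^*$ has one red neighbor $y'\in\hat B$ and at least three in $A$. Take $C=zuav$ and $F=x'p^*y'$, where $x'\in A\setminus\{u,v\}$ is one of the three.

In each instance the weight is at most $s$ and $\pi+\omega\leq M+2$. So Claim \ref{complete} applies after padding, and Lemma \ref{redexpander} is proved.\qed

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
For odd $n$, property (T) is necessary by Proposition \ref{oddex}. If the other direction failed for arbitrarily large $n$, we would have a sequence as in Section \ref{sec:prelim} in which no member has a Lehel partition. This contradicts Lemma \ref{structure} together with Lemmas \ref{fourparts}, \ref{threeparts}, \ref{square}, and \ref{redexpander}.
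\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For large odd $n$, the bound $\sigma_2(G)>5(n-1)/3$ implies $\sigma_2(G)\geq3n/2$, and it implies (T) by Proposition \ref{oddex}. So Theorem \ref{main} applies for both parities. Sharpness follows from Propositions \ref{evenex} and \ref{oddex}.
\end{proof}

\section{Conclusion}

Regularity enters the proof only in Lemma \ref{paths}. Some lower bound on $n$ is needed, as the $9$-vertex example in \cite{DN} shows, but we have not tried to make $n_0$ explicit.

Our counterexamples to Conjecture \ref{Aconj} force the blue cycle to be a triangle or a $4$-cycle through a given vertex. It would be interesting to know whether, under that degree sequence condition, missing short cycles through vertices of low degree are the only obstacle. Arras \cite{Ar} also conjectured that $\sigma_2(G)\geq4n/3$ guarantees a partition into three monochromatic cycles for large $n$. Our examples do not affect that conjecture.

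\end{document}
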